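\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\sas}{{S\alpha S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\PG}{\mathcal{P}(G)}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Strong Ergodicity of Stable Fields]{Strong Ergodicity and Spectral Gap of Stable Random Fields Indexed by Countable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a stationary symmetric $\alpha$-stable ($\sas$) random field on an arbitrary countable group is strongly ergodic exactly when it has a spectral gap, and that this happens exactly when the underlying non-singular action has no invariant mean. The result is quantitative. Every symmetric averaging operator has the same norm on centered functionals of the field as in the Koopman representation of the action, and correlations of events determine this norm up to a logarithmic factor. We also characterize ergodicity and strong ergodicity through the group measure space construction, assuming neither amenability nor freeness. Fields generated by boundary actions of hyperbolic groups turn out to have the largest possible spectral gap.
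\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $G$ be a countably infinite group and let $\Y=\{Y_g\}_{g\in G}$ be a stationary $\sas$ random field with $0<\alpha<2$. Rosi\'nski's representation \cite{Ros} attaches to $\Y$ a non-singular action of $G$ on a measure space $(S,\mu)$. Our subject is the extent to which this action controls the ergodic averages of the field.

For $G=\mathbb Z$, Samorodnitsky \cite{Sam} showed that weak mixing of $\Y$ amounts to the action being \emph{null}, that is, having no invariant probability measure absolutely continuous with respect to $\mu$. Wang, P.~Roy and Stoev \cite{WRS} treated $\mathbb Z^d$, and P.~Roy \cite{PRoy} recast the criterion in terms of the von Neumann algebra $L^\infty(S,\mu)\rtimes G$. The main theorem of Mj, P.~Roy and Sarkar \cite{MRS} covers amenable groups: weak mixing is equivalent to nullity and, for free actions, to the absence of $II_1$ factors from the central decomposition of this algebra. The first equivalence was found independently by Avraham-Re'em \cite{AR}. Recently Avraham-Re'em and E.~Roy \cite{ARR} showed that ergodicity implies weak mixing for infinitely divisible fields on every countable group, and beyond. Their criterion is nullity of the shift on the L\'evy measure.

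For non-amenable groups there are two uniform versions of ergodicity. \emph{Strong ergodicity} forbids almost invariant events of non-degenerate probability, and \emph{spectral gap} forbids almost invariant centered unit vectors in $L^2$. We characterize both. In what follows, an \emph{invariant mean} is a $G$-invariant state on $L^\infty(S,\mu)$, the finitely additive analogue of an absolutely continuous invariant probability measure.

\begin{theorem}\label{t:intro}
Let $G$ be any countably infinite group and $\Y$ a stationary $\sas$ random field indexed by $G$. Consider the action $G\curvearrowright(S,\mu)$, free or not, in any Rosi\'nski representation of $\Y$, and put $M=L^\infty(S,\mu)\rtimes G$.

\smallskip\noindent
{\rm(a)} The following are equivalent.
\begin{enumerate}
\item The action is null.
\item $\Y$ is ergodic.
\item $\Y$ is weakly mixing.
\item Almost every factor in the central decomposition of $M$ is infinite.
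\end{enumerate}
{\rm(b)} The following are equivalent.
\begin{enumerate}
\item The action has no invariant mean.
\item $\Y$ is strongly ergodic.
\item The diagonal action on two independent copies of $\Y$ is strongly ergodic.
\item $\Y$ has a spectral gap.
\item There is no conditional expectation (normal or not) from $M$ onto the group von Neumann algebra $L(G)$.
\end{enumerate}
\end{theorem}

\noindent The probabilistic equivalences are Theorems \ref{t:weak} and \ref{t:strong}, and the operator algebraic ones are Theorem \ref{t:vN}. Part (a) removes both hypotheses from \cite[Theorem 1.1]{MRS}; see Remark \ref{r:free}. The equivalence of its first three conditions is essentially contained in \cite{ARR}. The principal new result is part (b), and it comes from a quantitative statement.

Write $P$ for the law of $\Y$, $\pi^0$ for the shift representation on the centered functions $L^2_0(P)$, and $\kappa$ for the Koopman representation on $L^2(S,\mu)$. Let $\PG$ be the set of symmetric, finitely supported probability measures on $G$. For $p\in\PG$ and a representation $\sigma$, put $\sigma(p)=\sum_gp(g)\sigma(g)$. Define
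\[
r(p)=\|\pi^0(p)\|,\qquad
\eta(p)=\sup_{A,B}\Big|\sum_{g}p(g)P(gA\cap B)-P(A)P(B)\Big|,
\]
where $A$ and $B$ range over the Borel subsets of $\R^G$.

\begin{theorem}\label{t:quant}
In the setting of Theorem \ref{t:intro}, every $p\in\PG$ satisfies
\[
4\eta(p)\;\le\; r(p)=\|\kappa(p)\|\;\le\;2^{20}\,\eta(p)\Big(9\log\frac1{\eta(p)}\Big)^{2/\alpha}.
\]
\end{theorem}

\noindent The identity is Theorem \ref{t:norm} and the inequalities are Theorem \ref{t:reverse}. The upper bound is uniform in the group, the field and $p$. It may be compared with the Kolmogorov--Rozanov inequality \cite{KR} between the maximal correlation and the strong mixing coefficient of a Gaussian process. By the lower bound it is sharp up to the constant and the logarithm. We have not been able to decide whether the logarithm is needed.

The difficulty lies in the upper bound, which gives the implication from strong ergodicity to spectral gap. For general probability preserving actions this implication is false \cite{Sch81,HK}. The closest positive results are those of Kechris and Tsankov \cite{KT} for generalized Bernoulli shifts, and of Chifan and Ioana \cite[Lemma 10]{CI} for actions with an ergodic centralizer. A stable field is a factor of a Poisson suspension, in which almost invariant events are easy to build. However, the field records only the sum of the Poisson points, and these events need not be recoverable from the sum.

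We therefore argue by contradiction. We add to $\Y$ an independent perturbation that is nearly undetectable in total variation. If $\eta(p)$ were much smaller than $r(p)$, a cycle of conditioning, random translation and summation would enlarge the perturbation while keeping it undetectable, and this cannot continue forever. Each cycle consumes extra independent copies of $\Y$, and stability lets us remove them by rescaling at a polynomial cost.

Section \ref{sec-hyp} concerns the fields generated by boundary and double boundary actions, whose ergodicity was proved in \cite{MRS}. We show that they have a spectral gap. When $G$ is a non-elementary hyperbolic group, the gap equals that of an i.i.d.\ field (Theorem \ref{t:hyp}).

\subsection{Stable fields and non-singular actions}\label{sec:sas}

We use the following form of the Rosi\'nski representation; see \cite{Ros}, and \cite{PRoy} for general countable groups. There are a $\sigma$-finite standard measure space $(S,\mu)$, a non-singular action written as $\phi_g(s)=g^{-1}s$, a $\{\pm1\}$-valued cocycle with $c_{\gamma g}=c_\gamma\cdot(c_g\circ\phi_\gamma)$, and a real $f\in L^\alpha(S,\mu)$ with the following property. Put
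\[
w_g=\frac{d(\mu\circ\phi_g)}{d\mu},\qquad f_g=c_g\,w_g^{1/\alpha}\,f\circ\phi_g .
\]
Then for every \emph{linear form} on $\R^G$, meaning a finite sum $\ell(x)=\sum_ga_gx_g$ with real coefficients,
\begin{equation}\label{e:cf}
\E\,e^{i\ell(\Y)}=e^{-\Psi(\ell)},\qquad \Psi(\ell):=\int_S\Big|\sum_ga_gf_g\Big|^\alpha d\mu .
\end{equation}
As is customary, we assume that $\Y$ is not identically zero and that the representation has \emph{full support}: $\bigcup_g\{f_g\ne0\}=S$ modulo $\mu$. The Koopman representation is $\kappa(g)\psi=w_g^{1/2}\,\psi\circ\phi_g$.

The group acts on $\R^G$ by $(gx)_\gamma=x_{g^{-1}\gamma}$, and this action preserves $P$. We set $\pi(g)F(x)=F(g^{-1}x)$ on $L^2(P)$, so that $\pi^0$ is the restriction of $\pi$ to $L^2_0(P)$. By \eqref{e:cf}, independent copies $\Y_1,\dots,\Y_m$ of $\Y$ satisfy
\begin{equation}\label{e:stable}
m^{-1/\alpha}(\Y_1+\dots+\Y_m)\stackrel d=\Y .
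\end{equation}

\section{Conditions for strong ergodicity}\label{sec-cond}

Dynamical properties of $\Y$ always refer to the action $G\curvearrowright(\R^G,P)$. In particular, $\Y$ is weakly mixing when the diagonal action is ergodic for $P\otimes P$.

\begin{defn}
The field $\Y$ is \emph{strongly ergodic} if $P(A_n)(1-P(A_n))\to0$ for every sequence of Borel sets such that $P(gA_n\triangle A_n)\to0$ for all $g\in G$. It has a \emph{spectral gap} if $r(p)<1$ for some $p\in\PG$. The same terms are used for any probability preserving action.
\end{defn}

Testing on $\ind_{A_n}-P(A_n)$ shows that a spectral gap implies strong ergodicity. The next two lemmas are standard, and we include their proofs for convenience.

\begin{lemma}\label{l:se}
If $\Y$ is strongly ergodic, then $\inf_{p\in\PG}\eta(p)=0$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. There are a nonempty finite symmetric $K\subset G$ and $C<\infty$ such that
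\[
P(A)(1-P(A))\le\varepsilon+C\sum_{g\in K}P(gA\triangle A)\quad\text{for all }A.
\]
Otherwise, counterexamples for $K_n\uparrow G$ and $C=n$ would contradict strong ergodicity. Integrating over the level sets of a function $0\le F\le1$ gives
\[
\Big\|F-\int F\,dP\Big\|_1\le2\int_0^1P(F>t)P(F\le t)\,dt\le2\varepsilon+2C\sum_{g\in K}\|\pi(g)F-F\|_1 .
\]
Let $q$ be the average of the point mass at the identity $e$ and the uniform measure on $K$. The spectrum of $\pi(q)$ lies in $[0,1]$, so $F=\pi(q)^n\ind_A$ satisfies
\[
\sum_gq(g)\|\pi(g)F-F\|_2^2=2\big\langle(1-\pi(q))\pi(q)^{2n}\ind_A,\ind_A\big\rangle\le\frac1n
\]
for every $A$. Hence $\limsup_n\eta(q^{*n})\le2\varepsilon$.
\end{proof}

\begin{lemma}\label{l:mean}
The action on $(S,\mu)$ has an invariant mean if and only if $\|\kappa(p)\|=1$ for every $p\in\PG$.
\end{lemma}

\begin{proof}
Given an invariant mean, Day's convexity argument produces probability measures $q_n\,d\mu$ that are asymptotically invariant in total variation. The unit vectors $\sqrt{q_n}$ are then asymptotically invariant for $\kappa$, so all the norms equal one.

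Conversely, let $p$ be uniform on a finite symmetric set $K$. Since $\kappa(p)$ is self-adjoint, preserves positivity and has norm one, there are unit vectors $\psi\ge0$ with $\langle\kappa(p)\psi,\psi\rangle$ arbitrarily close to $1$. They are almost invariant under $K$, and so are the measures $\psi^2d\mu$. Letting $K\uparrow G$ and taking a weak$^*$ cluster point in $L^\infty(S,\mu)^*$, we obtain an invariant mean.
\end{proof}

\section{Maharam extension and averaging operators}\label{sec-mah}

Here we compute $r(p)$. We use two known descriptions: the L\'evy measure of a stable field in terms of a Maharam extension, as in E.~Roy \cite{ERoy12}, and functionals of an infinitely divisible field in terms of Fock space (see \cite{ERoy07}).

Choose $\theta>0$ with $\theta\int_\R(1-\cos t)|t|^{-1-\alpha}dt=1$. On $S\times(\R\setminus\{0\})$ define
\[
d\mu^*=\theta|t|^{-1-\alpha}\,d\mu(s)\,dt,\qquad
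\phi_g^*(s,t)=\big(\phi_g(s),\,t\,c_g(s)w_g(s)^{1/\alpha}\big).
\]
A change of variables shows that $\phi_g^*$ preserves $\mu^*$. Write $\kappa^*(g)F=F\circ\phi_g^*$ on $L^2(\mu^*)$. The map $\Xi(s,t)=(tf_g(s))_{g\in G}$ satisfies $\Xi\circ\phi^*_g=g^{-1}\Xi$. Hence the \emph{L\'evy measure} $\nu=\Xi_*\mu^*$ on $\R^G$ is $G$-invariant. It is also invariant under $x\mapsto-x$, and for linear forms $\ell$, Borel sets $B$ and $t>0$,
\begin{equation}\label{e:levy}
\int(1-\cos\ell)\,d\nu=\Psi(\ell),\qquad
\nu(|\ell|\ge1)=\frac{2\theta}\alpha\Psi(\ell),\qquad
\nu(tB)=t^{-\alpha}\nu(B).
\end{equation}
Full support gives $\nu(\{0\})=0$, so $\nu$ is $\sigma$-finite. Let $\kappa_\nu(g)v(x)=v(g^{-1}x)$ on $L^2(\nu)$. Composition with $\Xi$ embeds $\kappa_\nu$ in $\kappa^*$.

We compare these representations by Herz's majorization argument \cite{Herz}. Say that a unitary representation $\sigma$ is \emph{dominated} by a Koopman representation $\kappa'$ if there is a map $v\mapsto v^\sharp$, from the space of $\sigma$ to the nonnegative functions in the space of $\kappa'$, such that
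\[
\|v^\sharp\|=\|v\|,\qquad(\sigma(g)v)^\sharp=\kappa'(g)v^\sharp,\qquad|\langle v_1,v_2\rangle|\le\langle v_1^\sharp,v_2^\sharp\rangle .
\]
In that case $\|\sigma(p)\|\le\|\kappa'(p)\|$ for all $p\in\PG$, and a nonzero invariant vector of $\sigma$ yields one of $\kappa'$. Domination is transitive and passes to subrepresentations of $\sigma$.

\begin{lemma}\label{l:dom}
For every unitary representation $\sigma$ of $G$, the representation $\kappa_\nu\otimes\sigma$ is dominated by $\kappa$. Moreover $\|\kappa_\nu(p)\|=\|\kappa(p)\|$ for all $p\in\PG$.
\end{lemma}

\begin{proof}
Realize $\kappa_\nu\otimes\sigma$ on vector valued functions. Then $v^\sharp(x)=\|v(x)\|$ shows that it is dominated by $\kappa_\nu$. Next, $\kappa^*$ is dominated by $\kappa$ through
\[
F^\sharp(s)=\Big(\theta\int|F(s,t)|^2|t|^{-1-\alpha}dt\Big)^{1/2}.
\]
Since $\kappa_\nu\subset\kappa^*$, this proves the first claim and the inequality $\|\kappa_\nu(p)\|\le\|\kappa(p)\|$.

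The representation $\kappa^*$ is also dominated by $\kappa_\nu$: take the square root of the conditional expectation of $|F|^2$ given $\Xi$, which exists because $\nu$ is $\sigma$-finite. It remains to show that $\|\kappa(p)\|\le\|\kappa^*(p)\|$. For $\psi\in L^2(\mu)$ put
\[
\psi_R(s,t)=(4\theta R)^{-1/2}\,\psi(s)\,|t|^{\alpha/2}\,\ind\big(|\log|t||\le R\big).
\]
Then $\|\psi_R\|=\|\psi\|$, and as $R\to\infty$,
\[
\langle\kappa^*(g)\psi_R,\psi_R\rangle=\int(\kappa(g)\psi)\,\overline\psi\,\Big(1-\frac{|\log w_g|}{2\alpha R}\Big)_+d\mu\longrightarrow\langle\kappa(g)\psi,\psi\rangle .
\]
The inequality follows because $\kappa(p)$ is self-adjoint.
\end{proof}

For a linear form $\ell$ let $\chi_\ell=e^{i\ell}-1$. By \eqref{e:levy} and the symmetry of $\nu$, these functions lie in $L^2(\nu)$ and $\langle\chi_\ell,\chi_{\ell'}\rangle=\Psi(\ell)+\Psi(\ell')-\Psi(\ell-\ell')$. Therefore
\begin{equation}\label{e:cov}
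\langle e^{i\ell},e^{i\ell'}\rangle_{L^2(P)}=e^{-\Psi(\ell)-\Psi(\ell')}\exp\langle\chi_\ell,\chi_{\ell'}\rangle .
\end{equation}

\begin{lemma}\label{l:fock}
The functions $\chi_\ell$ span a dense subspace of $L^2(\nu)$. The formula
\[
Ve^{i\ell}=e^{-\Psi(\ell)}\bigoplus_{n\ge0}\frac{\chi_\ell^{\otimes n}}{\sqrt{n!}}
\]
defines an equivariant isometry $V:L^2(P)\to\bigoplus_{n\ge0}L^2(\nu)^{\otimes n}$. The representations on $L^2_0(P)$ and on $L_0^2(P\otimes P)$ are dominated by $\kappa$.
\end{lemma}

\begin{proof}
Suppose that $v$ is orthogonal to every $\chi_\ell$. Since $e^{i\ell}\chi_{\ell'}=\chi_{\ell+\ell'}-\chi_\ell$, the finite measure $\chi_{\ell'}\overline v\,d\nu$ has vanishing Fourier transform. Thus $\chi_{\ell'}\overline v=0$ almost everywhere. Taking $\ell'(x)=ax_g$ with $a\in\mathbb Q$ and $g\in G$ gives $v=0$.

The functions $e^{i\ell}$ span a dense subspace of $L^2(P)$, so \eqref{e:cov} shows that $V$ is a well defined isometry. Equivariance is immediate. Since $V$ maps the constants onto the summand $n=0$, it embeds $\pi^0$ in $\kappa_\nu\otimes\bigoplus_{n\ge0}\kappa_\nu^{\otimes n}$. The representation on $L^2_0(P\otimes P)$ is $(\pi^0\otimes\pi)\oplus\pi^0$, so it also embeds in one of the form $\kappa_\nu\otimes\sigma$. Now apply Lemma \ref{l:dom}.
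\end{proof}

\begin{theorem}\label{t:norm}
For every $p\in\PG$ we have $r(p)=\|\kappa_\nu(p)\|=\|\kappa(p)\|$.
\end{theorem}

\begin{proof}
In view of Lemmas \ref{l:dom} and \ref{l:fock}, only $r(p)\ge\|\kappa_\nu(p)\|$ needs proof. For a finite sum $v=\sum_jz_j\chi_{\ell_j}$ and $t>0$, put
\[
F_t=t^{-\alpha/2}\sum_jz_j\big(e^{it\ell_j}-e^{-t^\alpha\Psi(\ell_j)}\big)\in L^2_0(P).
\]
We have $\langle\chi_{t\ell},\chi_{t\ell'}\rangle=t^\alpha\langle\chi_\ell,\chi_{\ell'}\rangle$. So \eqref{e:cov} gives $\langle\pi(g)F_t,F_t\rangle\to\langle\kappa_\nu(g)v,v\rangle$ as $t\to0$, for every $g$. Hence $|\langle\kappa_\nu(p)v,v\rangle|\le r(p)\|v\|^2$ for a dense set of $v$.
\end{proof}

\section{Conditioning and undetectable perturbations}\label{sec-pert}

This section proves the inequalities of Theorem \ref{t:quant} through a sequence of lemmas. Fix $p\in\PG$ and abbreviate $r=r(p)$ and $\eta=\eta(p)$. Applying $\kappa(p)$ to a nonnegative vector shows that $r>0$, and hence $\eta>0$. Integration over level sets gives
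\begin{equation}\label{e:eta}
\Big|\int_B\pi(p)F\,dP-P(B)\int F\,dP\Big|\le\eta\,\|F\|_\infty
\end{equation}
for all bounded $F\ge0$ and all Borel $B$. Fix also a number $0<\rho<r$, and set $\delta=2^{-12}$.

\begin{lemma}\label{l:sub}
There are a linear form $\ell$ and a Borel function $h$ on $\R^G$, nonzero in $L^2(\nu)$, such that $0\le h\le\ind_{\{|\ell|\ge1\}}$ and
\[
\sum_\gamma p(\gamma)h(\gamma x)\ge\rho\,h(x)\quad\text{for $\nu$-almost every }x .
\]
\end{lemma}

\begin{proof}
Let $T=\kappa_\nu(p)$ and $J(v)=\langle Tv,v\rangle-\rho\|v\|^2$. The operator $T$ is self-adjoint, preserves positivity and has norm $r$. So $J(v)>0$ for some $v\ge0$.

Enumerate $G$ as $g_1,g_2,\dots$. By Fubini's theorem, a generic linear form $\ell_n$ in the coordinates $x_{g_1},\dots,x_{g_n}$ is nonzero at $\nu$-almost every point where these coordinates do not all vanish. Taking $n$ and then $N$ large, we can therefore make $\min(v,N)\ind_{\{|\ell_n|\ge1/N\}}$ as close to $v$ in $L^2(\nu)$ as we wish. Dividing by $N$ and putting $\ell=N\ell_n$, we obtain $0\le v_0\le\ind_{\{|\ell|\ge1\}}$ with $J(v_0)>0$.

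Define $v_{j+1}=\min(v_j,Tv_j/\rho)$. The difference $u=v_j-v_{j+1}=(v_j-Tv_j/\rho)_+$ satisfies $\langle Tv_j-\rho v_j,u\rangle=-\rho\|u\|^2$. Consequently
\[
J(v_{j+1})=J(v_j)+\rho\|u\|^2+\langle Tu,u\rangle\ge J(v_j).
\]
The $v_j$ decrease, pointwise and in $L^2(\nu)$, to a function $h$ with $J(h)>0$ and $h\le Th/\rho$. Finally, $Th(x)=\sum_\gamma p(\gamma)h(\gamma x)$ because $p$ is symmetric.
\end{proof}

We keep this $\ell$ and $h$ for the rest of the section. For a random element $X$ of $\R^G$, define
\[
d(X)=\sup_B\big|\Pb(X+\Y\in B)-P(B)\big|,
\]
where $\Y$ is independent of $X$. Convolution contracts total variation, so $d(X_1+X_2)\le d(X_1)+d(X_2)$ for independent $X_1$ and $X_2$. We record how spread out $X$ is by means of an auxiliary random function.

\begin{defn}\label{d:probe}
A \emph{probe} is a jointly distributed pair $(X,Z)$, where $X$ takes values in $\R^G$ and $Z:G\to[0,\infty)$ is a random function bounded by a deterministic constant, such that for every $g\in G$:
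\begin{itemize}
\item[(P1)] $\sum_\gamma p(\gamma)Z(\gamma g)\ge\rho Z(g)$ almost surely;
\item[(P2)] almost surely on $\{Z(g)>0\}$, the conditional law of $\ell(gX)$ given $Z$ has a density bounded by $Z(g)^{-1/2}$.
\end{itemize}
The \emph{size} of the probe is $b=\sup_g\E Z(g)$. The probe is \emph{admissible} if
\[
b>0,\qquad d(X)\le\delta,\qquad\sup_g\E\,e^{Z(g)/(2b)}\le3 .
\]
\end{defn}

Since $e^y\ge1+y^2/2$ for $y\ge0$, an admissible probe satisfies
\begin{equation}\label{e:second}
\E Z(g)^2\le16b^2\quad\text{for all }g\in G .
\end{equation}

We need one result on densities. It combines theorems of Rogozin \cite{Rog} and Ball \cite{Ball}; see \cite[Theorem 1.2]{RV}.

\begin{theorem}\label{t:RB}
If $\zeta_1,\dots,\zeta_k$ are independent real random variables with densities bounded by $K_1,\dots,K_k$, then their sum has a density bounded by $\big(\frac12\sum_iK_i^{-2}\big)^{-1/2}$.
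\end{theorem}

\begin{lemma}\label{l:ops}
If $(X,Z)$ is a probe, then so is each of the following.
\begin{enumerate}
\item $(tX,t^2Z)$, for $t>0$.
\item $\big(\gamma X,\ g\mapsto Z(g\gamma)\big)$, for a random $\gamma\in G$ independent of $(X,Z)$.
\item $\big(\sum_{i=1}^kX_i,\ \frac12\sum_{i=1}^kZ_i\big)$, for independent copies $(X_i,Z_i)$ of $(X,Z)$.
\item $(X,\varpi^2Z)$ under $\Pb(\,\cdot\mid X\in H)$, where $H$ is a Borel set with $\Pb(X\in H)>0$ and $\varpi=\Pb(X\in H\mid Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions satisfying (P1) form a convex cone that is stable under right translation, so only (P2) needs attention. A bound on densities passes to mixtures. It is therefore enough to verify (P2) conditionally on any $\sigma$-field for which the new second component is measurable.

Case (1) is clear, and (2) follows by conditioning on $(\gamma,Z)$. For (3), condition on $(Z_1,\dots,Z_k)$ and apply Theorem \ref{t:RB} to those $\ell(gX_i)$ with $Z_i(g)>0$. Adding the remaining independent terms cannot increase the supremum of the density. In (4), $\varpi>0$ almost surely under the new measure, and the new conditional law of $X$ given $Z$ is at most $\varpi^{-1}$ times the old one. The density bound becomes $\varpi^{-1}Z(g)^{-1/2}$, as required.
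\end{proof}

Summation restores the moment condition in Definition \ref{d:probe}.

\begin{lemma}\label{l:sum}
Let $(X,Z)$ be a probe of size $a>0$, and let $\beta>0$ satisfy $\sup_g\E e^{Z(g)/\beta}\le4$. If $k\ge1$ is an integer with
\[
k\,d(X)\le\delta\qquad\text{and}\qquad ka\ge\beta\log(28k),
\]
then there is an admissible probe of size $ka/2$.
\end{lemma}

\begin{proof}
The probe $(X^+,Z^+)$ of Lemma \ref{l:ops}(3) has size $b=ka/2$, and $d(X^+)\le\delta$. Fix $g$, and put $L=ka/\beta\ge\log(28k)$ and $y=Z(g)/(2ka)$. Then $\E y\le1/(2k)$ and $\E e^{2Ly}\le4$. If $y\le\frac12$ we have $e^y\le1+\frac32y$, and if $y>\frac12$ we have $e^y\le e^{1/2-L}e^{2Ly}$. Hence
\[
\E e^y\le1+\frac3{4k}+7e^{-L}\le1+\frac1k ,
\]
and $\E e^{Z^+(g)/(2b)}=(\E e^y)^k\le3$.
\end{proof}

\begin{lemma}\label{l:exist}
Admissible probes exist, and their sizes are bounded above.
\end{lemma}

\begin{proof}
The set $A=\{|\ell|\ge1\}$ has finite positive $\nu$-measure. Let $\xi$ have law $\nu(\,\cdot\cap A)/\nu(A)$, and let $U$ be independent of $\xi$ and uniform on $[1,2]$. Put $X=U\xi$ and $Z(g)=h(g\xi)$. Condition (P1) follows from Lemma \ref{l:sub} and the invariance of $\nu$. If $h(g\xi)>0$, then $|\ell(g\xi)|\ge1$, so that given $\xi$ the variable $\ell(gX)$ has a density bounded by $1\le Z(g)^{-1/2}$. Thus $(X,Z)$ is a probe, of size $a\ge\E h(\xi)>0$.

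We claim that $d(tX)\to0$ as $t\to0$. By \eqref{e:levy}, the law of $t\xi$ is the normalized restriction of $\nu$ to the symmetric set $tA$. Splitting the L\'evy measure along this set gives
\[
\Y\stackrel d=\Y'+\sum_{i=1}^Nt\xi_i .
\]
Here $\Y'$ is symmetric infinitely divisible with L\'evy measure $\nu|_{(tA)^c}$, the $\xi_i$ are copies of $\xi$, the variable $N$ is Poisson with mean $t^{-\alpha}\nu(A)$, and all of these are independent. So $d(t\xi)$ is at most the total variation distance between $N$ and $N+1$, which tends to zero with $t$. The claim follows on conditioning on $U$.

Choose $k$ with $ka\ge\log(28k)$, and then $t$ with $k\,d(tX)\le\delta$. As $Z\le1$, Lemma \ref{l:sum} applies to $(tX,t^2Z)$ with $\beta=t^2$. It yields an admissible probe.

For the upper bound, fix $R$ with $\Pb(|\ell(\Y)|>R)\le2^{-8}$. Suppose that $(X,Z)$ is now any admissible probe of size $b\ge64R^2$, and pick $g$ with $\E Z(g)\ge3b/4$. By \eqref{e:second} and the Cauchy--Schwarz inequality,
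\[
\tfrac34b\le\tfrac14b+4b\,\Pb\big(Z(g)>b/4\big)^{1/2},
\]
so $\Pb(Z(g)>b/4)\ge2^{-6}$. On this event the conditional density of $\ell(g(X+\Y))$ given $Z$ is at most $2/\sqrt b\le1/(4R)$. Hence $\Pb(|\ell(g(X+\Y))|>R)\ge2^{-7}$. By stationarity of $\Y$ we get $d(X)\ge2^{-8}>\delta$, a contradiction.
\end{proof}

The next lemma is the key step. By discarding a small event that depends on $X$ alone, and shrinking $X$ by a power of $m$, we obtain a bounded density up to an error exponentially small in $m$.

\begin{lemma}\label{l:cond}
Suppose that $d(X)\le\delta$. There is a Borel set $H$ with $\Pb(X\in H)\ge1-4\delta$ and the following property. Let $X'$ be independent of $\Y$ and have the law of $X$ given $X\in H$. Then for every integer $m\ge1$, the law of $m^{-1/\alpha}X'+\Y$ is of the form $F\,dP+\omega$, where $0\le F\le10$ and $\omega$ is a nonnegative measure of mass at most $e^{-m/8}$.
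\end{lemma}

\begin{proof}
Let $Q$ be the law of $X+\Y$. The Hahn decomposition of $Q-2P$ gives a Borel set $D$ with $Q\le2P$ on $D$ and $Q\ge2P$ on $D^c$. In particular,
\[
Q(D^c)\le2\big(Q(D^c)-P(D^c)\big)\le2\delta .
\]
Put $H=\{x:\Pb(x+\Y\in D)\ge\frac12\}$. Markov's inequality gives $\Pb(X\notin H)\le4\delta$.

Let $\Y_1,\dots,\Y_m$ be independent copies of $\Y$, independent of $X$, with sum $W$. Let $\mathcal E$ be the event that $X+\Y_j\in D$ for at least $m/4$ indices $j$. Given $X=x\in H$, these $m$ trials are independent and each succeeds with probability at least $\frac12$. By Hoeffding's inequality, $\Pb(\mathcal E^c\mid X\in H)\le e^{-m/8}$. On the other hand, for every Borel $B$,
\begin{align*}
\Pb(\mathcal E,\ X+W\in B)&\le\frac4m\sum_{j=1}^m\Pb(X+\Y_j\in D,\ X+W\in B)\\
&=4\,\big(Q|_D*P^{*(m-1)}\big)(B)\le8P^{*m}(B).
\end{align*}
Since $\Pb(X\in H)\ge\frac45$, the law of $X+W$ given $X\in H$ is the sum of a nonnegative measure bounded by $10P^{*m}$ and a nonnegative measure of mass at most $e^{-m/8}$. Multiply by $m^{-1/\alpha}$ and use \eqref{e:stable}.
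\end{proof}

\begin{lemma}\label{l:double}
Assume that $\eta\le\delta/11$, and put
\[
m=\big\lceil8\log(1/\eta)\big\rceil,\qquad k=\big\lfloor\delta/(11\eta)\big\rfloor .
\]
If $k\rho\ge8m^{2/\alpha}$, then for every admissible probe of size $b$ there is an admissible probe of size at least $2b$.
\end{lemma}

\begin{proof}
Let $(X,Z)$ be admissible of size $b$, and pick $g_0$ with $\E Z(g_0)\ge3b/4$.

\emph{Conditioning.} Take $H$ from Lemma \ref{l:cond}, and let $(X',Z')$ be the probe of Lemma \ref{l:ops}(4). As $\varpi\le1$,
\begin{equation}\label{e:exp}
\sup_g\E\,e^{Z'(g)/(2b)}\le\frac3{1-4\delta}\le4 .
\end{equation}
We have $\E(1-\varpi^3)^2\le3\,\E(1-\varpi)\le12\delta$. Together with \eqref{e:second} and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{e:mean}
\E Z'(g_0)=\frac{\E[\varpi^3Z(g_0)]}{\Pb(X\in H)}\ge\frac34b-4b\sqrt{12\delta}\ge\frac b2 .
\end{equation}

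\emph{Translation.} Let $\gamma$ have law $p$ and be independent of everything else. By Lemma \ref{l:ops},
\[
X''=m^{-1/\alpha}\gamma g_0X',\qquad Z''(g)=m^{-2/\alpha}Z'(g\gamma g_0)
\]
is a probe. By (P1) and \eqref{e:mean}, its size $a$ satisfies
\[
a\ge\E Z''(e)\ge\rho\,m^{-2/\alpha}\,\E Z'(g_0)\ge\tfrac12\rho\,m^{-2/\alpha}b .
\]
By \eqref{e:exp}, we have $\sup_g\E e^{Z''(g)/\beta}\le4$ for $\beta=2m^{-2/\alpha}b$.

By stationarity, $X''+\Y$ has the law of $\gamma g_0(m^{-1/\alpha}X'+\Y)$. With $F$ as in Lemma \ref{l:cond}, this law is
\[
\big(\pi(p)\pi(g_0)F\big)\,dP+\omega'',
\]
where $\omega''\ge0$ has mass $1-\int F\,dP\le e^{-m/8}\le\eta$. Applying \eqref{e:eta} to $\pi(g_0)F$, we find that $d(X'')\le10\eta+\eta$.

\emph{Summation.} We now have $k\,d(X'')\le\delta$. Since $28k\le1/\eta$, we also have
\[
\frac{ka}\beta\ge\frac{k\rho}4\ge2m^{2/\alpha}\ge\log(1/\eta)\ge\log(28k).
\]
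Lemma \ref{l:sum} provides an admissible probe of size $ka/2\ge\frac14k\rho\,m^{-2/\alpha}b\ge2b$.
\end{proof}

\begin{theorem}\label{t:reverse}
We have $4\eta\le r\le2^{20}\,\eta\,\big(9\log(1/\eta)\big)^{2/\alpha}$.
\end{theorem}

\begin{proof}
The first inequality holds because $\|\ind_A-P(A)\|_2\le\frac12$ for every $A$. In particular $\eta\le\frac14$, so $\log(1/\eta)\ge1$. If $\eta>\delta/11$, the right-hand side exceeds $1$ and there is nothing to prove.

Otherwise take $m$ and $k$ as in Lemma \ref{l:double}. Then $m\le9\log(1/\eta)$ and $k\ge\delta/(22\eta)$. By Lemma \ref{l:exist}, admissible probes exist and their size cannot be doubled indefinitely. Hence
\[
\rho<\frac{8m^{2/\alpha}}k\le176\cdot2^{12}\,\eta\,\big(9\log(1/\eta)\big)^{2/\alpha}.
\]
Letting $\rho\uparrow r$ finishes the proof.
\end{proof}

\section{Stable random fields indexed by arbitrary countable groups}

\subsection{Criteria for weak mixing and strong ergodicity}

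We begin with the nullity criterion. It can be deduced from \cite{ARR}, but Section \ref{sec-mah} gives a short direct proof.

\begin{theorem}\label{t:weak}
Conditions {\rm(1)--(3)} of Theorem \ref{t:intro}{\rm(a)} are equivalent.
\end{theorem}

\begin{proof}
If the action is null, then $\kappa$ has no nonzero invariant vector $\psi$, since $|\psi|^2d\mu$ would be a finite invariant measure. By Lemma \ref{l:fock}, $L^2_0(P\otimes P)$ has none either. So $\Y$ is weakly mixing, and weak mixing implies ergodicity.

Suppose instead that $q\,d\mu$ is an invariant probability measure, so that $w_g\cdot q\circ\phi_g=q$. The set $\{(s,t):|t|^\alpha q(s)\ge1\}$ is invariant under every $\phi_g^*$ and has $\mu^*$-measure $2\theta/\alpha$. Restrict $\mu^*$ to it and push forward by $\Xi$. The result is a nonzero finite invariant measure $v^2d\nu$ with $v\ge0$. Regard the invariant vector $v$ as an element of the summand $n=1$ in Lemma \ref{l:fock}. Then $V^*v\in L^2(P)$ is invariant, and
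\[
\langle V^*v,e^{i\ell}\rangle=e^{-\Psi(\ell)}\langle v,\chi_\ell\rangle
\]
for every linear form $\ell$. This vanishes for $\ell=0$, but not for all $\ell$. Hence $V^*v$ is not constant, and $\Y$ is not ergodic.
\end{proof}

\begin{theorem}\label{t:strong}
Conditions {\rm(1)--(4)} of Theorem \ref{t:intro}{\rm(b)} are equivalent.
\end{theorem}

\begin{proof}
Lemma \ref{l:mean} and Theorem \ref{t:norm} show that (1) and (4) are both equivalent to the existence of $p\in\PG$ with $\|\kappa(p)\|<1$. For such a $p$, Lemma \ref{l:fock} gives a spectral gap on $L^2_0(P\otimes P)$, which implies (3). Strong ergodicity passes to factors, so (3) implies (2). Finally, under (2) we can make $\eta(p)$ arbitrarily small by Lemma \ref{l:se}. Theorem \ref{t:reverse} then gives $r(p)<1$, which is (4).
\end{proof}

Orbit equivalence preserves strong ergodicity \cite{Sch80}, but in general it does not preserve spectral gap \cite{HK}. For stable fields, Theorem \ref{t:strong} gives the following.

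\begin{cor}
Suppose that two stationary symmetric stable fields, possibly with different groups and different indices in $(0,2)$, have orbit equivalent shift actions. If one has a spectral gap, then so does the other.
\end{cor}

The fourth open problem of \cite{MRS} asks for a criterion for strong mixing on amenable groups. Section \ref{sec-mah} supplies one on every countable group. For $G=\mathbb Z$, see Gross \cite{Gross} and E.~Roy \cite{ERoy12}.

\begin{prop}
The field $\Y$ is strongly mixing if and only if all matrix coefficients of $\kappa$ vanish at infinity.
\end{prop}

\begin{proof}
Sufficiency holds because $\kappa$ dominates $\pi^0$. Conversely, let $\Y$ be strongly mixing. By \eqref{e:cov}, the real numbers $\langle\kappa_\nu(g)\chi_\ell,\chi_{\ell'}\rangle$ tend to zero as $g\to\infty$. By density, so do all coefficients of $\kappa_\nu$. For the indicator of $\{|x_e|\ge1\}$ this says that $\int\min(|f|,|f_g|)^\alpha d\mu\to0$. With $\psi=|f|^{\alpha/2}$, the Cauchy--Schwarz inequality gives
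\[
\langle\kappa(g)\psi,\psi\rangle^2=\Big(\int|ff_g|^{\alpha/2}d\mu\Big)^2\le2\|f\|_\alpha^\alpha\int\min(|f|,|f_g|)^\alpha d\mu\longrightarrow0 .
\]
By full support, the functions bounded in modulus by a finite sum of translates $\kappa(g)\psi$ (with repetitions allowed) are dense in $L^2(\mu)$. So all coefficients of $\kappa$ vanish at infinity.
\end{proof}

\subsection{The group measure space construction}

The algebra $M=L^\infty(S,\mu)\rtimes G$ is generated by $L^\infty(S,\mu)$ and unitaries $u_g$ with $u_gau_g^*=a\circ\phi_g$. The $u_g$ generate a copy of $L(G)$, with canonical trace $\tau$. There is a normal conditional expectation $E:M\to L^\infty(S,\mu)$ that satisfies $E(u_gxu_g^*)=u_gE(x)u_g^*$ for $x\in M$, and $E(y)=\tau(y)1$ for $y\in L(G)$. None of this requires freeness.

The operator algebraic arguments below are classical; compare \cite{AD79,MP}. They complete the proof of Theorem \ref{t:intro}.

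\begin{theorem}\label{t:vN}
The field $\Y$ is ergodic if and only if almost every factor in the central decomposition of $M$ is infinite. It is strongly ergodic if and only if there is no conditional expectation from $M$ onto $L(G)$.
\end{theorem}

\begin{proof}
If $\mathfrak m$ is an invariant mean, then the state $\varphi=\mathfrak m\circ E$ satisfies
\begin{equation}\label{e:central}
\varphi(xy)=\varphi(yx)\quad\text{for all }x\in M,
\end{equation}
whenever $y=u_g$ or $y\in L^\infty(S,\mu)$.

If the action is not null, we can take $\mathfrak m$ normal. Then \eqref{e:central} extends to all $y\in M$, and $\varphi$ is a normal tracial state. Conversely, a normal tracial state restricts to an absolutely continuous invariant probability measure on $S$. Now $M$ has a normal tracial state exactly when it has a nonzero finite direct summand, that is, when finite factors occupy a set of positive measure in its central decomposition. The first assertion thus follows from Theorem \ref{t:weak}.

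For a general invariant mean, both $|\varphi(xy)|$ and $|\varphi(yx)|$ are at most $\|x\|\,\tau(y^*y)^{1/2}$ when $y\in L(G)$. So \eqref{e:central} extends to all $y\in L(G)$. For $x\ge0$, the functional $y\mapsto\varphi(xy)$ on $L(G)$ is then positive and bounded above by $\|x\|\tau$. It therefore equals $\tau(\Phi(x)\,\cdot\,)$ for a unique positive $\Phi(x)\in L(G)$, and the linear extension of $\Phi$ is a conditional expectation onto $L(G)$. Conversely, if $\Phi$ is such an expectation, then $\tau\circ\Phi$ restricts to an invariant mean on $L^\infty(S,\mu)$. The second assertion follows from Theorem \ref{t:strong}.
\end{proof}

\begin{rmk}\label{r:free}
For a free action, the finite summand of $M$ comes from a free probability preserving action of an infinite group, and so is of type $II_1$. Theorem \ref{t:intro}(a) then takes exactly the form of \cite[Theorem 1.1]{MRS}. Without freeness, finite factors of type $I$ must be excluded as well: a constant field on $\mathbb Z$, with $S$ a point, is not ergodic and has $M$ abelian.

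It follows that ergodicity is $W^*$-rigid, in the sense of \cite{PRoy}, for the class of all countably infinite groups. Strong ergodicity is not. The i.i.d.\ fields on $\mathbb Z$ and on a non-abelian free group both have $M\cong\mathcal B(\ell^2)$, and only the second is strongly ergodic. This is why part (b) refers to the inclusion $L(G)\subset M$.
\end{rmk}

\section{Boundary actions and optimal spectral gap}\label{sec-hyp}

Let $\lambda$ be the left regular representation of $G$. For a unit vector $\psi\ge0$ we have $\langle\kappa(p)^{2n}\psi,\psi\rangle\ge p^{*2n}(e)$. Theorem \ref{t:norm} and Kesten's formula $\|\lambda(p)\|=\lim_np^{*2n}(e)^{1/2n}$ therefore give
\begin{equation}\label{e:lower}
r(p)\ge\|\lambda(p)\|
\end{equation}
for every stationary $\sas$ field. Equality holds for i.i.d.\ fields, where $\kappa=\lambda$.

\begin{theorem}\label{t:hyp}
Let $\Y$ be a stationary $\sas$ field generated by $G\curvearrowright(S,\mu)$.
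\begin{enumerate}
\item Suppose that $G$ has a proper, non-elementary isometric action on a proper geodesic hyperbolic space, and that $S$ admits a measurable equivariant map to the limit set. Then $\Y$ has a spectral gap.
\item Suppose that $G$ is a non-elementary hyperbolic group and that $S$ admits a measurable equivariant map to the Gromov boundary $\partial G$. Then $r(p)=\|\lambda(p)\|$ for all $p\in\PG$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The limit set is compact, so an invariant mean on $L^\infty(S,\mu)$ would induce an invariant Borel probability measure on it. By north--south dynamics, such a measure is carried by the two fixed points of each loxodromic element. This is impossible, because $G$ contains two loxodromic elements with disjoint fixed point sets. Now apply Theorem \ref{t:strong}.

(2) The action on $\partial G$ is amenable in Zimmer's sense for every quasi-invariant measure \cite{Adams}, and amenability passes to extensions \cite{AEG}. The Koopman representation of an amenable action is weakly contained in $\lambda$ \cite{Kuhn,AD03}. Hence $\|\kappa(p)\|\le\|\lambda(p)\|$, and we conclude by Theorem \ref{t:norm} and \eqref{e:lower}.
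\end{proof}

Part (1) applies to Patterson--Sullivan measures on limit sets. Part (2) applies to the remaining examples of \cite[Section 5]{MRS}: Patterson--Sullivan and hitting measures on $\partial G$, limit sets of Anosov representations, and the Bowen--Margulis--Sullivan measure on the double boundary. In the last case the equivariant map is a coordinate projection.

\medskip
\noindent{\bf Open Problems:} The arguments above leave two questions unanswered.\\
1) Is there a constant $C_\alpha$ with $r(p)\le C_\alpha\eta(p)$ for all groups, all stationary $\sas$ fields and all $p\in\PG$?\\
2) Must a strongly ergodic max-stable field have a spectral gap? Our proof uses the growth of a sum of many small perturbations, which has no direct analogue for maxima.

\end{document}
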